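\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\r{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The exact range of Schoen's theorem for elliptic special Weingarten surfaces of minimal type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider surfaces in $\r^3$ satisfying $H=f(H^2-K)$, where $f(0)=0$ and $4tf'(t)^2<1$ for $t>0$. We prove that every complete embedded such surface with finite total curvature and two ends is rotational if and only if $\int_0^1(1-|f(t)|/\sqrt t)\,dt/t=\infty$. This replaces the sign, regularity and uniform ellipticity hypotheses in a theorem of Espinar and Mesa by a necessary and sufficient condition. When the integral converges, there are counterexamples of every positive genus. For uniformly elliptic $f$ of class $C^1$ up to the origin, we also prove Schoen's theorem for immersed surfaces of genus zero, and we exclude embedded surfaces of genus zero with three ends. The latter solves a problem of Espinar and Mesa and extends their classification from absolute total curvature below $8\pi$ to the optimal bound $12\pi$.
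\end{abstract}

{\small\textbf{\textit{Keywords---}} elliptic Weingarten surface, finite total curvature, degenerate ellipticity, Alexandrov reflection, special catenoid.}

\section{Introduction}

Two uniqueness theorems single out the catenoid among complete minimal surfaces of finite total curvature in $\r^3$. Schoen \cite{Schoen} showed that it is the only one with two embedded ends. L\'opez and Ros \cite{LR} showed that it is the only non-flat embedded one of genus zero. In view of the Jorge--Meeks formula \cite{JM}, it follows that an embedded example with absolute total curvature below $12\pi$ is a plane or a catenoid.

We are concerned with the corresponding questions for \emph{elliptic special Weingarten surfaces of minimal type}, or \emph{$f$-surfaces}. Their mean and Gaussian curvatures are related by $H=f(H^2-K)$, where
\begin{equation}\label{class}
f\in C^0([0,\infty))\cap C^1((0,\infty)),\qquad f(0)=0,\qquad 4tf'(t)^2<1\ \text{ for } t>0 .
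\end{equation}
This allows ellipticity to degenerate both as the curvature tends to zero and as it tends to infinity.

The global theory of these surfaces goes back to Rosenberg and Sa Earp \cite{RS} and to Sa Earp and Toubiana \cite{ST1,ST2}, who found the rotational examples known as special catenoids. Fern\'andez and Mira \cite{FM} later classified the rotational surfaces, singular ones included, of relations that remain elliptic at the umbilics. In the uniformly elliptic case, Barbieri, G\'alvez, Lian and Zhang \cite{BGLZ} obtained the asymptotics of embedded ends of finite total curvature. Benedetti \cite{Ben} refined them and proved symmetry results for exterior graphs.

The work closest to ours is that of Espinar and Mesa \cite{EM}, which addresses a question asked by Sa Earp in 1993. They assume that $f\geq0$ and that
\begin{equation}\label{strong}
f\in C^1([0,\infty)),\qquad 4tf'(t)^2\leq c<1 .
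\end{equation}
Using \cite{BGLZ}, they prove that a complete embedded $f$-surface with finite total curvature and two ends is a special catenoid. They deduce the classification of embedded surfaces with absolute total curvature below $8\pi$, and leave open whether there is one of genus zero with three ends.

Our main result, Theorem \ref{main}, determines all the functions in \eqref{class} for which this Schoen type theorem is true. They are exactly those satisfying
\begin{equation}\label{D}\tag{D}
\int_0^1\Big(1-\frac{|f(t)|}{\sqrt t}\Big)\frac{dt}{t}=\infty .
\end{equation}
The condition involves only the germ of $|f|$ at the origin. It holds for every uniformly elliptic $f$ and for every $f$ that is Lipschitz at $0$. It also holds for relations that degenerate at the umbilics, such as $\kappa_2=-\kappa_1/\log(1/\kappa_1)$ for small $\kappa_1>0$. When it fails, there are complete embedded $f$-surfaces with finite total curvature, two ends and arbitrary genus.

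We then return to \eqref{strong}, with no sign condition. In Theorem \ref{genus0} we show that an \emph{immersed} surface of genus zero and finite total curvature with two embedded ends is a special catenoid, and that none has three parallel embedded ends. This settles the open case of \cite{EM} and extends the classification of embedded surfaces up to $12\pi$ (Theorem \ref{small}). We do not prove Schoen's theorem for non-embedded surfaces of positive genus, nor the L\'opez--Ros theorem for four or more ends.

Under \eqref{D} alone there is no asymptotic expansion to start from, and Hopf's maximum principle does not apply at flat points. We show by length--area estimates that the Gauss map extends to a branched covering of the sphere, and we deduce from this a strong maximum principle valid at flat points. Here \eqref{D} plays the part of Lehto's condition for mappings of finite distortion (see \cite{AIM}) and of the Osgood type condition in \cite{Vaz}. The Alexandrov function and the tilted planes that we use next come from Korevaar, Kusner and Solomon \cite{KKS}; they were adapted to catenoidal ends in \cite{EM}. Our version requires only a limit normal at each end. The results in genus zero rest on an index count for the surface whose support function is a Jacobi field, a construction due in the minimal case to Montiel and Ros \cite{MR} and to Ejiri and Kotani \cite{EK}.

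\subsection*{Organization of the paper}

Section \ref{SectPre} contains the comparison lemma, the rotational examples, the counterexamples and the description of the ends. In Section \ref{SectJM} we study the Gauss map and obtain the Jorge--Meeks formula under \eqref{D}. Section \ref{SectAlex} develops the reflection method and proves the main theorem. Section \ref{SectSmall} treats genus zero and small total curvature.

\section{Preliminaries}\label{SectPre}

Surfaces are connected, oriented, without boundary and of class $C^2$. We write $N$ for the unit normal, $A$ for the shape operator and $\|\cdot\|$ for the operator norm. The function $f$ always satisfies \eqref{class}.

\subsection{Elliptic special Weingarten surfaces of minimal type}

Put $F(s)=f(s^2)$, so that $|F'|<1$ on $(0,\infty)$. With $s=\sqrt{H^2-K}$, the principal curvatures of an $f$-surface are
\begin{equation}\label{kappa}
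\kappa_1=F(s)+s,\qquad \kappa_2=F(s)-s .
\end{equation}
The first is strictly increasing in $s$ and the second strictly decreasing. Hence $K\leq0$, with equality only at \emph{flat points}, where $A=0$. In particular the convex hull property holds: a relatively compact open subset of the surface whose boundary lies in a plane is contained in that plane.

The function
\[
\psi(s)=s-|F(s)|=\min\{|\kappa_1|,|\kappa_2|\}
\]
is strictly increasing, and $\psi(s)\leq s\leq\|A\|\leq 2s$. Reversing the orientation changes $f$ to $-f$ and preserves $\psi$. Since $|K|=\|A\|\psi(s)$, separating the cases $s\leq\tau$ and $s>\tau$ gives
\begin{equation}\label{split}
\|A\|\leq 2\tau+\frac{|K|}{\psi(\tau)}\qquad\text{for every }\tau>0 .
\end{equation}
By substitution, integration by parts and monotonicity, \eqref{D} is equivalent to each of
\begin{equation}\label{D2}
\int_0^1\frac{\psi(s)}{s^2}\,ds=\infty,\qquad \int_0^1\frac{d\psi(s)}{s}=\infty,\qquad \sum_{j\geq0}2^j\psi(\varepsilon2^{-j})=\infty\ \ (\varepsilon>0).
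\end{equation}

A \emph{solution} is a $C^2$ function whose graph, oriented upwards, is an $f$-surface. The shape operator of the graph of $u$ is conjugate to $S(Du,D^2u)$, where
\[
S(p,M)=(1+|p|^2)^{-1/2}\gamma M\gamma,\qquad \gamma=(I+p\otimes p)^{-1/2}.
\]
Near a non-flat point the equation is $C^1$ and elliptic. So Hopf's strong maximum principle and boundary lemma apply to the difference of two solutions near a non-flat point at which their first and second derivatives agree. The following facts also hold at flat points.

\begin{lemma}\label{comp}
There is a constant $C_0$ such that the following hold for solutions $u,v$ with $|Du|,|Dv|\leq1$.
\begin{itemize}
\item[(a)] If $Du(y)=Dv(x)$ and $D^2u(y)\geq D^2v(x)$, then $D^2u(y)=D^2v(x)$.
\item[(b)] If $D^2u(y)\geq D^2v(x)+\mu I$, then $\mu\leq C_0|Du(y)-Dv(x)|\,\|D^2v(x)\|$.
\item[(c)] Let $Q$ be a compact rectangle with $C_0\operatorname{diam}(Q)\max_Q\|D^2v\|<1$. If $u\geq v$ on $\partial Q$, then $u\geq v$ on $Q$.
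\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $S\geq S'$ are symmetric matrices whose eigenvalues have the form \eqref{kappa}. The opposite monotonicities of $\kappa_1$ and $\kappa_2$ force the same value of $s$, hence the same trace, and $S=S'$. This gives (a). In (b) we may assume $\mu>0$. With $p=Du(y)$, $p'=Dv(x)$ and $M'=D^2v(x)$,
\[
S(p,D^2u(y))\geq S(p',M')+\big(\mu/3-C|p-p'|\,\|M'\|\big)I ,
\]
so the last bracket cannot be positive. For (c), suppose $u(x_0)<v(x_0)$. For small $\mu>0$, the function $u-v-\frac\mu2|x-x_0|^2$ has an interior minimum, and there (b) is violated.
\end{proof}

\subsection{Rotationally symmetric examples}\label{SectRot}

We integrate the equation of rotational surfaces as in \cite{ST2,FM}. Fix $\sigma\in\{1,-1\}$ and $s_0>0$. Put $\lambda(s)=s+\sigma F(s)$, $\mu(s)=s-\sigma F(s)$, $r_0=1/\lambda(s_0)$ and
\begin{equation}\label{radius}
r(s)=r_0\exp\int_s^{s_0}\frac{\lambda'(\tau)}{2\tau}\,d\tau,\qquad 0<s\leq s_0 .
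\end{equation}
Then $d(r\lambda)/dr=\lambda-2s=-\mu<0$, so $\sin\vartheta=r\lambda$ defines an angle that decreases from $\pi/2$. The radial graph $x_3=\int_{r_0}^r\tan\vartheta\,dr$ has principal curvatures $\lambda$ and $-\mu$ for the upward normal. It is therefore an $f$-surface when oriented by $\sigma$ times that normal. Together with its reflection in $\{x_3=0\}$ it forms a $C^2$ annulus $M(\sigma,s_0)$.

If \eqref{D} holds, then $r\to\infty$ as $s\to0$, because $\lambda\geq\psi$. In this case $M(\sigma,s_0)$ is complete and has no flat points, and we call it a \emph{special catenoid}. Conversely, a complete rotational $f$-surface on which the distance to the axis has a positive minimum is a special catenoid. Indeed, the circle of least radius is not flat, and away from flat points the profile solves an ordinary differential equation with $C^1$ right-hand side.

\begin{proposition}\label{counter}
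If \eqref{D} fails, then for every $g\geq1$ there is a complete embedded $f$-surface of genus $g$ with two ends and total curvature $-4\pi(g+1)$. It is not rotational.
\end{proposition}

\begin{proof}
If $F(s_1)=0$, then $\int_{s_1}^{2s_1}\psi(s)s^{-2}ds\geq1/2$. As $\int_0^1\psi(s)s^{-2}ds$ converges, $F$ has constant sign on some interval $(0,s_0]$. Choose $\sigma$ so that $\lambda=\psi$ there. By \eqref{D2} and \eqref{radius}, $r$ tends to a finite limit $\rho$ as $s\to0$, while the slope and both principal curvatures tend to zero. Thus $M(\sigma,s_0)$ is a bounded neck that joins two horizontal planes, meeting each of them to second order along a circle of radius $\rho$.

Take $g+1$ disjoint horizontal translates of this neck, and remove from the two planes the disks bounded by their boundary circles. The union is a complete embedded $C^2$ surface of genus $g$ with two ends. The orientations of the necks are compatible, and the flat part satisfies the equation because $f(0)=0$. Each neck has total curvature $-4\pi$.
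\end{proof}

\begin{remark}
These examples can be $C^\infty$. If $f$ is given near the origin by $\mu=\lambda(\log^2\lambda-1)$, then $\lambda=\exp(-1/\log(\rho/r))$, which vanishes to infinite order at $r=\rho$. They also show that the strong maximum principle is false, even against planes, whenever \eqref{D} fails.
\end{remark}

\subsection{Finite total curvature}

When $\int\|A\|^2<\infty$, the next lemma is due to White \cite{White}. For degenerate $f$, the finiteness of $\int|K|$ gives no direct bound on this integral.

\begin{lemma}\label{ends}
Assume \eqref{D}, and let $\Sigma$ be a complete immersed $f$-surface of finite total curvature. Then $\Sigma$ is a closed surface $\overline\Sigma$ minus finitely many points, the immersion is proper, and $N$ extends continuously to $\overline\Sigma$. Each embedded end, once truncated, is the graph of a function $u$ over the exterior of a disk in a plane, with $Du\to0$ at infinity.
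\end{lemma}

\begin{proof}
A complete smooth surface with $\int|K|<\infty$ has finite topology \cite{Huber} and at most quadratic area growth \cite{Hartman}. Applying this to a smooth approximation of the immersion in the fine $C^2$ topology, we get both properties for $\Sigma$. Choose a smooth proper function $\rho\geq0$ with $|\nabla\rho|\leq1$ and $\operatorname{Area}\{\rho\leq r\}\leq Cr^2$ for $r\geq1$.

Let $S_j=\{2^j\leq\rho\leq2^{j+1}\}$. By \eqref{split} with $\tau=\varepsilon2^{-j}$,
\[
2^{-j}\int_{S_j}\|A\|\leq 8C\varepsilon+\frac{\int_{S_j}|K|}{2^j\psi(\varepsilon2^{-j})} .
\]
The numerators in the last term are summable, and by \eqref{D2} the denominators are not. Since $\varepsilon$ is arbitrary, the left-hand side has lower limit zero. The coarea formula gives regular values $r_n\to\infty$ with $\int_{\{\rho=r_n\}}\|A\|\to0$.

Let $E$ be a closed annular end. For large $n$, the level $\{\rho=r_n\}$ contains an essential Jordan curve $\gamma_n\subset E$, and the length of $N(\gamma_n)$ tends to zero. After passing to a subsequence, $N(\gamma_n)$ converges to a point $\nu$. Let $E_n$ be the compact annulus between $\gamma_n$ and $\gamma_{n+1}$, and let $U$ be a small closed cap centered at $\nu$. For large $n$,
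\[
N(\partial E_n)\subset \operatorname{int}U,\qquad \int_{E_n}|K|<\operatorname{Area}(\Sp\setminus U).
\]
Since $K\leq0$, all regular values in $\Sp\setminus U$ have the same number of preimages in $E_n$, and this number must be zero. Hence $K=0$, and so $dN=0$, on the open set $E_n\setminus N^{-1}(U)$. Each component of this set is then also closed in $E_n$, so the set is empty. Thus $N\to\nu$ on $E$.

Truncate $E$ so that $\langle N,\nu\rangle>1/2$, and let $\pi:E\to\nu^\perp$ be the orthogonal projection. Take $R>\max_{\partial E}|\pi|$. By completeness, paths in $\Omega=\{|x|\geq R\}$ lift to $E$, so every component of $\pi^{-1}(\Omega)$ covers $\Omega$. There is such a component, since a long segment can be lifted from a point far from $\partial E$. The universal cover of $\Omega$ has cubic area growth, so the covering is finite. The component is then closed and non-compact with compact boundary, and therefore it is a subend of $E$. This proves properness. Finally, suppose there is more than one sheet. Along the lift of a large circle, the difference in height between consecutive sheets has mean zero, so it vanishes somewhere, and the end is not embedded.
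\end{proof}

\section{The Gauss map and a Jorge--Meeks type formula}\label{SectJM}

In this section we assume \eqref{D}, and $\Sigma$ is a complete immersed $f$-surface of finite total curvature other than a plane. Since $K\leq0$, almost every point of $\Sp$ has exactly $d$ preimages under $N$, where $d\geq1$ is the absolute value of the degree of $N:\overline\Sigma\to\Sp$.

\begin{proposition}\label{gauss}
The map $N:\overline\Sigma\to\Sp$ is a branched covering. In particular it is open, has finite fibers, and is a local homeomorphism outside a finite set.
\end{proposition}

\begin{proof}
Suppose that a fiber $N^{-1}(\nu)$ contains a nondegenerate continuum, and let $\varrho=\operatorname{dist}_{\Sp}(N,\nu)$. Take a coordinate plane in $\Sigma$ containing a nondegenerate subcontinuum $\Gamma$ of the fiber and a small disk on which $\varrho>0$. Some line meets both $\Gamma$ and the disk without containing $\Gamma$, and the nearby parallel lines on at least one side also meet both. We obtain a compact coordinate rectangle $Q$ and $\varrho_0>0$ such that $\varrho$ takes the values $0$ and $\varrho_0$ on every horizontal segment of $Q$. As $|\nabla\varrho|\leq\|A\|$, integration along these segments gives
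\begin{equation}\label{lengtharea}
I:=\int_0^{\varrho_0}\eta\leq C_1\int_Q\eta(\varrho)\|A\|
\end{equation}
for every bounded Borel function $\eta\geq0$, with $C_1$ depending only on $Q$.

Put $L=4\pi C_1d$, and decrease $\varrho_0$ so that $L\varrho_0$ lies in the range of $\psi$. For $0<\varrho_1<\varrho_0$, let $\eta(\varrho)=1/\psi^{-1}(L\varrho)$ on $[\varrho_1,\varrho_0]$ and $\eta=0$ elsewhere. By \eqref{split} with $\tau=1/\eta$,
\[
\eta(\varrho)\|A\|\leq 2+\frac{\eta(\varrho)|K|}{L\varrho},\qquad\text{and}\qquad \int_\Sigma\frac{\eta(\varrho)|K|}{\varrho}\leq 2\pi d\,I .
\]
So \eqref{lengtharea} yields $I\leq4C_1\operatorname{Area}(Q)$. But $I\to\infty$ as $\varrho_1\to0$, by the second condition in \eqref{D2}. This contradiction shows that the fibers are totally disconnected.

It follows that non-flat points are dense, and that each $z\in\overline\Sigma$ has arbitrarily small neighborhoods $V$ with $N(z)\notin N(\partial V)$. Regular values arbitrarily close to $N(z)$ are attained in $V$, and all their preimages count with the same sign. Hence $\deg(N,V,N(z))\neq0$, and $N$ is open. By Sto\"ilow's theorem \cite{LP}, an open map between surfaces with totally disconnected fibers is locally equivalent to $\zeta\mapsto\zeta^j$.
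\end{proof}

\begin{theorem}\label{ThmJM}
If $\Sigma$ has genus $g$ and $k$ ends, all of them embedded, then
\[
d=g+k-1,\qquad \int_\Sigma K=-4\pi(g+k-1).
\]
\end{theorem}

\begin{proof}
For a generic unit vector $e$, the field $e-\langle e,N\rangle N$ has $2d$ zeros on $\Sigma$, each of index $-1$. By Lemma \ref{ends} it has index $2$ at each end. The Poincar\'e--Hopf theorem gives $2-2g=2k-2d$.
\end{proof}

\section{The Alexandrov reflection method under degenerate ellipticity}\label{SectAlex}

We assume \eqref{D} until the statement of Theorem \ref{main}.

\subsection{The maximum principle at flat points}

\begin{theorem}\label{smp}
Let $u\geq v$ be solutions on a connected open set $\Omega$, with $|Du|,|Dv|\leq1$. Suppose that $Dv$ is a local homeomorphism outside a discrete subset of $\Omega$. If $u=v$ at some point, then $u\equiv v$.
\end{theorem}

\begin{proof}
Let $\cC=\{u=v\}$. By Lemma \ref{comp}(a), $u$ and $v$ agree to second order on $\cC$. By Hopf's principle, the non-flat points of $\cC$ are interior to $\cC$. Suppose $\cC\neq\Omega$.

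\emph{Step 1.} There are $x_1\in\cC$, a closed disk $B\subset\Omega$ centered at $x_1$, and $q\neq Dv(x_1)$, such that $x_1$ is the only minimum point of $|Dv-q|$ on $\cC\cap B$.

This is clear if $\cC$ has an isolated point. Otherwise $\partial\cC\cap\Omega$ has no isolated points, so it contains a point $x_0$ with a compact neighborhood $V$ on which $Dv$ is injective. Take $q'=Dv(x')$ with $x'\notin\cC$ very close to $x_0$, and let $Dv(x_1)$ be a point of $Dv(\cC\cap V)$ nearest to $q'$. Then $x_1$ is interior to $V$, and we let $q$ be the midpoint of $q'$ and $Dv(x_1)$.

\emph{Step 2.} For $\varepsilon>0$, let $x_\varepsilon$ minimize $\frac12|Dv-q|^2-\varepsilon|x-x_1|^2$ on $\cC\cap B$. Then $x_\varepsilon\to x_1$ as $\varepsilon\to0$. Put $M_\varepsilon=D^2v(x_\varepsilon)$. We claim that
\begin{equation}\label{lower}
\varepsilon\leq4\|M_\varepsilon\|^2\qquad\text{for all small }\varepsilon .
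\end{equation}
Fix $\varepsilon$ and let $\phi(x)=\varepsilon|x-x_1|^2-\frac\varepsilon2|x-x_\varepsilon|^2$. Then $D^2\phi=\varepsilon I$, and $x_\varepsilon$ is the only minimum point of $\Theta=\frac12|Dv-q|^2-\phi$ on $\cC\cap B$.

For small $\delta>0$, the map $x\mapsto y=x+\delta(Dv(x)-q)$ is a $C^1$ diffeomorphism from a slightly larger disk onto a neighborhood of $B$. Define
\[
v_\delta(y)=v(x)+\tfrac\delta2\big(|Dv(x)|^2-|q|^2\big).
\]
Differentiation gives $Dv_\delta(y)=Dv(x)$, so $v_\delta$ is $C^2$. With $M=D^2v(x)$,
\[
D^2v_\delta(y)=M(I+\delta M)^{-1}\geq M-2\delta\|M\|^2I .
\]
By Taylor's formula, $v_\delta=v-\frac\delta2|Dv-q|^2+O(\delta^2)$ uniformly on $B$. Therefore
\[
u-v_\delta-\delta\phi=(u-v)+\delta\Theta+O(\delta^2),
\]
and a minimum point $y$ of this function on $B$ tends to $x_\varepsilon$ as $\delta\to0$. In particular $y$ is interior to $B$. If $x$ corresponds to $y$, then
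\[
Du(y)-Dv(x)=\delta D\phi(y),\qquad D^2u(y)\geq M+\delta(\varepsilon-2\|M\|^2)I .
\]
Apply Lemma \ref{comp}(b), divide by $\delta$, and let $\delta\to0$. We get
\[
\varepsilon-2\|M_\varepsilon\|^2\leq 2C_0\,\varepsilon\,|x_\varepsilon-x_1|\,\|M_\varepsilon\| ,
\]
which implies \eqref{lower}.

\emph{Step 3.} By \eqref{lower}, $x_\varepsilon$ is not flat, so it is interior to $\cC$. It is then an unconstrained critical point:
\[
M_\varepsilon\big(Dv(x_\varepsilon)-q\big)=2\varepsilon(x_\varepsilon-x_1).
\]
Since $Dv(x_1)\neq q$, the least singular value of $M_\varepsilon$ is at most $\varepsilon$ for small $\varepsilon$. Let $s_\varepsilon$ be the value of $s$ for the graph of $v$ at $x_\varepsilon$. The least singular value of $M_\varepsilon$ is at least $\psi(s_\varepsilon)$, and $\|M_\varepsilon\|\leq6s_\varepsilon$. With \eqref{lower} this gives $\psi(\sqrt\varepsilon/12)\leq\varepsilon$ for all small $\varepsilon$. Hence $\psi(s)=O(s^2)$, contrary to \eqref{D2}.
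\end{proof}

\subsection{The Alexandrov function}

In this subsection and the next, $\Sigma$ is a complete embedded $f$-surface of finite total curvature other than a plane. By Lemma \ref{ends} it is properly embedded, so its complement has two components. Let $W$ be one of them. Replacing $f$ by $-f$ if necessary, we assume that $N$ points into $W$. Note that $W$ is the interior of $\overline W$. By Proposition \ref{gauss}, Theorem \ref{smp} applies whenever $v$ is a local graph of $\Sigma$ or of a congruent surface.

For a unit vector $e$ and $t\in\r$, let $\Pi_{e,t}^+=\{\langle x,e\rangle>t\}$, and let $\cR_{e,t}$ be the reflection in the boundary plane of this half-space.

\begin{definition}
An \emph{$e$-pair} is a pair $(x,y)$ with $x\in\overline W$ and $y\notin W$ such that either $x-y$ is a positive multiple of $e$, or $x=y$ and $\langle N(x),e\rangle\geq0$. Its \emph{level} is $\frac12\langle x+y,e\rangle$. For $G\subset\overline W$, we let $\Lambda_e(G)$ be the supremum of the levels of the $e$-pairs with $x\in G$.
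\end{definition}

The set of triples $(x,y,e)$ for which $(x,y)$ is an $e$-pair is closed. When $x$ and $y$ collapse to one point, this follows from the mean value theorem applied to a local defining function of $W$. Moreover, if $x$ stays bounded and the level is bounded below, then $y$ stays bounded. Hence, for compact $G$, the function $e\mapsto\Lambda_e(G)$ is upper semicontinuous, and the supremum is attained whenever there is a pair. Finally,
\begin{equation}\label{incl}
\cR_{e,t}(G\cap\Pi_{e,t}^+)\subset\overline W\qquad\text{for }t\geq\Lambda_e(G).
\end{equation}
For $t>\Lambda_e(G)$ this is immediate from the definition, and the case of equality follows by continuity.

\begin{lemma}\label{touch}
Let $(x,y)$ be an $e$-pair of level $t$, and put $\cR=\cR_{e,t}$. Suppose that $\cR z\in\overline W$ for all $z\in\overline W\cap\Pi_{e,t}^+$ near $x$. Then $x\in\Sigma$, and $\cR$ maps a neighborhood of $x$ in $\Sigma$ onto a neighborhood of $y$ in $\Sigma$. If $x=y$, then $\langle N(x),e\rangle=0$.
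\end{lemma}

\begin{proof}
Suppose first that $x\neq y$. Near $x$, the reflection sends interior points of $\overline W$ to interior points. Since $\cR x=y\notin W$, both $x$ and $y$ lie on $\Sigma$. The surface $\cR\Sigma$, with the reflected normal, touches $\Sigma$ at $y$ from the side of $W$ and with the same normal. Theorem \ref{smp} gives the conclusion.

Suppose now that $x=y$. If $\langle N(x),e\rangle>0$, the points $x+\ell e$ with small $\ell>0$ would lie in $W$ and reflect outside $\overline W$. So $\langle N(x),e\rangle=0$. Choose coordinates with $x=0$, $e=e_1$ and $N(x)=e_3$, and write $\Sigma$ as the graph of $u$ over a square $[-\delta,\delta]^2$. We take $\delta$ so small that Lemma \ref{comp}(c) applies below. Put $u^\tau(x_1,x_2)=u(2\tau-x_1,x_2)$. The hypothesis says that $u\geq u^0$ for $x_1\geq0$. By Theorem \ref{smp}, either $u\equiv u^0$, and we are done, or $u>u^0$ in the open half-square. We exclude the latter case by a narrow domain argument, in the manner of Berestycki and Nirenberg \cite{BN}.

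We have $u_{x_1}(0,\cdot)\geq0$, and this function cannot vanish on an interval. Otherwise $u$ and $u^0$ would agree to second order along that interval. The interval contains a non-flat point, because the fibers of $N$ are finite, and Hopf's boundary lemma would be violated there.

Hence there are $a<0<b$ and a small $w>0$ such that $u_{x_1}>0$ on $[-2w,2w]\times\{a,b\}$. For small $|\tau|$ we then have $u\geq u^\tau$ on the boundary of $[\tau,w]\times[a,b]$. Indeed, there is equality on the left side, the inequality holds on the horizontal sides by monotonicity, and it holds on the right side by continuity from $\tau=0$. By Lemma \ref{comp}(c), $u\geq u^\tau$ in the whole rectangle, so $u_{x_1}(\tau,\cdot)\geq0$ on $[a,b]$. Thus $u_{x_1}\geq0$ near the origin, where it vanishes. This contradicts the openness of $N$.
\end{proof}

\begin{lemma}\label{boundary}
Let $B\subset G\subset\overline W$ be closed sets such that $G\setminus B$ is relatively open in $\overline W$. Suppose that the points $x\in G$ that are first points of $e$-pairs form a bounded set. Then $\Lambda_e(G)=\Lambda_e(B)$.
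\end{lemma}

\begin{proof}
Suppose $t=\Lambda_e(G)>\Lambda_e(B)$. The points of $G$ that are first points of $e$-pairs of level $t$ form a non-empty compact set $\cC\subset G\setminus B$. By \eqref{incl} and Lemma \ref{touch}, $\cC\subset\Sigma$, and all points of $\Sigma\cap\Pi_{e,t}^+$ near a point of $\cC$ belong to $\cC$. Such points exist, since $\Sigma$ is transversal to $\partial\Pi_{e,t}^+$ at any point of $\cC$ on that plane. So $\cC\cap\Pi_{e,t}^+$ is a non-empty relatively compact open subset of $\Sigma$ with boundary in $\partial\Pi_{e,t}^+$. This contradicts the convex hull property.
\end{proof}

\subsection{Tilted planes}\label{SectTilt}

The ends of $\Sigma$ are parallel. To see this, extend the function defining one end to its whole plane; the resulting entire graph has sublinear growth. A large circle on a non-parallel end would pass from one side of this graph to the other, and so would meet the first end.

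We write $x=(x',x_3)$ and assume that the ends are horizontal. Fix $R$ such that $\Sigma\cap\{|x'|\leq R\}$ is compact and $\Sigma\cap\{|x'|\geq R\}$ is a disjoint union of graphs over $\{|x'|\geq R\}$. Let $u$ define the highest one, and let $W$ be the component lying above it. For a horizontal unit vector $e$ and $0<\alpha<\pi/2$, put
\[
e_\alpha=\cos\alpha\,e-\sin\alpha\,e_3 .
\]

\begin{lemma}\label{tilt}
Let $B\subset G\subset\overline W$ be closed, with $G\setminus B$ relatively open in $\overline W$. Suppose that $x_3\geq u(x')$ on $G$ for large $|x'|$, and that $x_3$ is bounded below on $G\cap\{|x'|\leq r\}$ for every $r$. Then
\[
\cR_{e,t}(G\cap\Pi_{e,t}^+)\subset\overline W\qquad\text{whenever }\ t\geq\limsup_{\alpha\to0}\Lambda_{e_\alpha}(B).
\]
\end{lemma}

\begin{proof}
Fix $\alpha$ and put $\beta=\frac12\tan\alpha$. Choose $r\geq R$ with $|Du|\leq\beta$ for $|x'|\geq r$. For large $M$, define $U=M-\beta|x'|$ on $\{|x'|\leq r\}$ and $U=\max\{u,M-\beta|x'|\}$ elsewhere. Then $U$ is $\beta$-Lipschitz, $U=u$ outside a compact set, and $\{x_3>U\}\subset W$.

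If $x_3\geq U(x')$, the open ray from $x$ in the direction $-e_\alpha$ lies in $\{x_3>U\}$. Also $\langle N,e_\alpha\rangle<0$ far out on the top end. Since $G\setminus\{x_3\geq U\}$ is bounded, the first points of $e_\alpha$-pairs in $G$ form a bounded set. Lemma \ref{boundary} gives $\Lambda_{e_\alpha}(G)=\Lambda_{e_\alpha}(B)$.

Now let $x\in G$ and $\langle x,e\rangle>t'>t$. By \eqref{incl}, $\cR_{e_\alpha,t'}x\in\overline W$ for small $\alpha$. Let $\alpha\to0$ and then $t'\to t$.
\end{proof}

The next lemma takes the place of the asymptotic expansion.

\begin{lemma}\label{limit}
As $|x'|\to\infty$, the height of the top end tends to $\sup_\Sigma x_3\in(-\infty,\infty]$. Likewise, the height of the bottom end tends to $\inf_\Sigma x_3$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{tilt} to $G=\{|x'|\geq R,\ x_3\geq u(x')\}$ and $B=G\cap\{|x'|=R\}$. Here $\Lambda_{e_\alpha}(B)\leq\sup_B\langle x,e_\alpha\rangle\leq R+O(\alpha)$. So for every horizontal $e$ and every $t\geq R$, the reflection $\cR_{e,t}$ sends the interior of $G\cap\Pi_{e,t}^+$ into $W$.

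Let $z\in\Sigma$ and $|x'|>|z'|+2R$. The vertical plane bisecting $x'$ and $z'$ bounds a half-space $\Pi_{e,t}^+$ containing $x'$, with
\[
t=\frac{|x'|^2-|z'|^2}{2|x'-z'|}\geq\frac{|x'|-|z'|}{2}>R .
\]
Hence the ray $\{z'\}\times(u(x'),\infty)$ lies in $W$, and $z_3\leq u(x')$. This proves the first statement. The second follows by reflection in a horizontal plane.
\end{proof}

\begin{corollary}\label{oneend}
A complete embedded $f$-surface of finite total curvature with one end is a plane.
\end{corollary}

\begin{proof}
Otherwise Lemma \ref{limit} applies and gives $\sup_\Sigma x_3=\inf_\Sigma x_3$, a contradiction.
\end{proof}

\subsection{The Schoen type theorem}

\begin{theorem}\label{main}
For a function $f$ satisfying \eqref{class}, the following are equivalent.
\begin{itemize}
\item[(i)] $\displaystyle\int_0^1\Big(1-\frac{|f(t)|}{\sqrt t}\Big)\frac{dt}{t}=\infty$.
\item[(ii)] Every complete connected embedded $f$-surface with finite total curvature and two ends is rotationally symmetric.
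\end{itemize}
When they hold, every such surface is a special catenoid.
\end{theorem}

\begin{proof}
Proposition \ref{counter} shows that (ii) implies (i). Assume (i), let $\Sigma$ be as in (ii), and keep the notation of Section \ref{SectTilt}. A distant vertical line crosses $\Sigma$ twice. So for $|x'|\geq R$, the set $W$ consists of the points above the top end and the points below the bottom end.

Fix $c$ with $\inf_\Sigma x_3<c<\sup_\Sigma x_3$. By Lemma \ref{limit}, the plane $\{x_3=c\}$ lies strictly between the two ends outside a compact set. Thus
\[
B=\overline W\cap\{x_3=c\}
\]
is compact and non-empty. Let $e$ be a horizontal unit vector, and put $t=\Lambda_e(B)$ and $\cR=\cR_{e,t}$. The number $t$ is finite and is the level of some $e$-pair. By upper semicontinuity, Lemma \ref{tilt} applies to $G=\overline W\cap\{x_3\geq c\}$ with this value of $t$. Tilting in the opposite sense, it applies equally to $\overline W\cap\{x_3\leq c\}$. Therefore
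\[
\cR(\overline W\cap\Pi_{e,t}^+)\subset\overline W .
\]

Let $\cC$ be the set of first points of all $e$-pairs of level $t$. It is closed and non-empty, and Lemma \ref{touch} applies to each of these pairs. That lemma shows that the closed set $\cC\cup\cR\cC$ is an open subset of $\Sigma$. By connectedness it is all of $\Sigma$, so $\cR\Sigma=\Sigma$.

Thus $\Sigma$ has a vertical plane of symmetry in every direction. Each of these reflections preserves $B$, and so fixes the center of the smallest disk containing $B$. Hence $\Sigma$ is rotational about the vertical line through that center. Having two ends, it does not meet the axis, and the distance to the axis tends to infinity at both ends. This distance therefore has a positive minimum, and by Section \ref{SectRot}, $\Sigma$ is a special catenoid.
\end{proof}

\section{Classification for small total curvature}\label{SectSmall}

\subsection{Surfaces of genus zero}

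In this subsection $f$ satisfies \eqref{strong}, with no sign condition. In particular \eqref{D} holds. The surface $\Sigma$ is a non-planar complete immersed $f$-surface with finite total curvature and embedded ends. The equation is now $C^1$ and elliptic at flat points too. By difference quotients and $L^q$ estimates \cite{GT}, solutions are in $W^{3,q}_{\rm loc}$ for all $q<\infty$, and hence in $C^{2,\alpha}$.

We use one estimate from \cite[Section 2]{BGLZ}. It states that an exterior solution of a uniformly elliptic Lipschitz Weingarten relation of minimal type with $Du\to0$ satisfies
\begin{equation}\label{decay}
\|D^2u\|=O(|x|^{-1-\alpha})\qquad\text{for some }\alpha\in(0,1).
\end{equation}
We also use the following consequence of the Sto\"ilow factorization and of the H\"older bounds for quasiconformal maps \cite[Chapters 3 and 5]{AIM}.

\begin{itemize}
\item[(Q)] Let $\phi(\omega)$ be a non-constant quasiregular map, of either orientation, on a punctured disk. Suppose that its dilatation tends to $1$ as $\omega\to0$, and that $|\phi|$ grows at most like a power of $1/|\omega|$. Then, up to conjugation and an additive constant, $\phi=\zeta^m$ near $0$, where $m\neq0$ is an integer and $\zeta$ is a homeomorphism with $|\zeta|=|\omega|^{1+o(1)}$. We call $m$ the \emph{order} of $\phi$.
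\end{itemize}

Let $j(z)$ be the local degree of $N$ at $z\in\overline\Sigma$. Suppose $z$ is a flat point or an end, and write $\Sigma$ near $z$ as the graph of $u(x)$ over $N(z)^\perp\cong\mathbb C$. As local coordinate take $\omega=x$, centered at $z$, at a flat point, and $\omega=1/x$ at an end. As we approach $z$, we have $A\to0$, so $F'(s)\to0$ and $\kappa_1/\kappa_2\to-1$. Applying (Q) to $Du$ gives
\begin{equation}\label{gradorder}
|Du|=|\omega|^{j(z)+o(1)} .
\end{equation}
At a flat point, $|Du|=O(|x|^{1+\alpha})$, so $j(z)\geq2$. Hence the set $P\subset\overline\Sigma$ of flat points and ends is finite.

At an end, \eqref{gradorder} gives $|Du|=O(|x|^{-1/2})$. Together with \eqref{decay}, the equation yields
\[
\Delta u=O\big(|Du|^2\|D^2u\|+\|D^2u\|^2\big)=O(|x|^{-2-\alpha}).
\]
Extend $u$ to a $C^2$ function on $\mathbb C$. Its complex derivative $\partial u$ tends to zero, so it is the Cauchy transform of $\frac14\Delta u$. Therefore $\partial u=a/x+O(|x|^{-1-\alpha})$, with $a=\frac1{4\pi}\int\Delta u$ real. In polar coordinates this gives
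\begin{equation}\label{angular}
\partial_\theta u=O(|x|^{-\alpha}).
\end{equation}

\begin{theorem}\label{genus0}
Assume \eqref{strong}, and let $\Sigma$ be a complete immersed $f$-surface of genus zero and finite total curvature with $k$ ends, all of them embedded.
\begin{itemize}
\item[(i)] If $k=2$, then $\Sigma$ is a special catenoid.
\item[(ii)] If $k=3$, then the three ends are not all parallel.
\end{itemize}
\end{theorem}

\begin{proof}
Assume that one end is horizontal. Let $X$ be the position vector, and put $Z=e_3\times X$ and $J=\langle Z,N\rangle$. On $\Sigma_0=\overline\Sigma\setminus P$ the Gauss map is a local diffeomorphism, so we may regard $J$ locally as a function on $\Sp$. Using the spherical gradient, define
\[
Y=\nabla J+JN:\Sigma_0\to\r^3 .
\]

\emph{Step 1: the equation for $Y$.} The function $J$ is the derivative of the support function $h=\langle X,N\rangle$ when $\Sigma$ is rotated about the vertical axis. The eigenvalues of $\nabla^2h+hI$ are $-1/\kappa_i$, and the rotated surfaces are $f$-surfaces. By difference quotients, $J\in W^{2,2}_{\rm loc}$, and $T=\nabla^2J+JI$ satisfies, in a principal frame,
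\begin{equation}\label{jacobi}
(1-F')\kappa_1^2\,T_{11}+(1+F')\kappa_2^2\,T_{22}=0 .
\end{equation}
For a unit vector $n$, on the set where $\langle N,n\rangle>0$, put
\[
p=\frac{N}{\langle N,n\rangle}-n,\qquad v=\frac{J}{\langle N,n\rangle},\qquad \xi=Y-\langle Y,n\rangle n .
\]
Since $Y$ is the gradient of the $1$-homogeneous extension of $J$,
\begin{equation}\label{legendre}
\xi=D_pv,\qquad \langle Y,n\rangle=v-\langle p,\xi\rangle .
\end{equation}
In the coordinates $p$, equation \eqref{jacobi} takes the form $a^{il}v_{p_ip_l}=0$, and it is locally uniformly elliptic. Consequently $p\mapsto\xi$ is quasiregular and sense-reversing, and $v$ satisfies the interior estimate $|Dv|\leq C\operatorname{osc}v/r$ at the center of a disk of radius $r$; see \cite[Section 12.2]{GT}. If $z\in P$ and $n=N(z)$, the ellipticity ratio, and hence the dilatation, tends to $1$ at $z$.

Suppose that $Y$ is constant on an open set. By quasiregularity and \eqref{legendre}, it is constant on $\Sigma_0$. Then $Z-Y$ is a Killing field tangent to $\Sigma$, which generates a screw motion about a vertical axis. On the horizontal end, in polar coordinates about that axis, tangency means that $\partial_\theta u$ equals the pitch up to sign. So the pitch is zero and $\Sigma$ is rotational. It then has at most two ends, and it is a special catenoid if it has two. From now on we assume that $Y$ is not constant on any open set.

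\emph{Step 2: orders.} For $z\in\overline\Sigma$ we use the chart given by $n=N(z)$. If $z\in\Sigma_0$, let $m(z)\geq1$ be the local degree of $\xi$ at $z$. If $z\in P$, then $|v-v_0|\leq C|\omega|^\beta$ for some constant $v_0$, with the following values of $\beta$:
\begin{itemize}
\item $\beta=1$ at a flat point, since $v$ is $C^1$ on the surface;
\item $\beta=\alpha$ at a horizontal end, by \eqref{angular}, since there $|v|=|\partial_\theta u|$;
\item $\beta=-1$ at any other end, since $|Z|\leq|X|$.
\end{itemize}
Near $z$, the map $p=-Du$ is a covering of degree $j=j(z)$ of a punctured disk. We apply the interior estimate on the disk of radius $|p|/2$ about $p$, and use \eqref{gradorder}, to get $|\xi|\leq|\omega|^{\beta-j+o(1)}$. By (Q), $\xi$ has an order $m(z)\neq0$, and either $m(z)\geq1$ or $m(z)\geq\beta-j$. When $\beta>0$, the second case gives $j\geq2$ and $1-m(z)\leq j$. We conclude that
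\begin{equation}\label{orders}
1-m(z)\leq
\begin{cases}
j(z)+2&\text{at a non-horizontal end,}\\
2(j(z)-1)&\text{at every other point of }\overline\Sigma .
\end{cases}
\end{equation}

\emph{Step 3: the index formula.} Cover $\overline\Sigma$ by finitely many disks such that on each of them, in the chart given by its center $z$, the map $\xi$ has the form $\zeta^{m(z)}$ up to conjugation and translation. Let $\mathcal S\supset P$ be the set of centers. Near a point outside $\mathcal S$, one of these maps $\xi$ is a quasiconformal homeomorphism. By \eqref{legendre}, $d\langle Y,n\rangle=-\langle p,d\xi\rangle$ almost everywhere. So $\langle Y,n\rangle$, as a function of $\xi$, is a Sobolev function with continuous gradient $-p$. In other words, $Y$ locally parametrizes a $C^1$ graph with normal $N$. These graphs, together with the coordinates $\zeta$ at the points of $\mathcal S$, define a $C^1$ structure on $\overline\Sigma$. For this structure, $Y$ is an immersion of $\overline\Sigma\setminus\mathcal S$ with normal $N$.

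Choose a unit vector $e$ with $\pm e\notin N(\mathcal S)$, and consider the field $e-\langle e,N\rangle N$ tangent to this immersion. It has $2d$ zeros. Each has index $-1$, because $\xi\mapsto p$ is a sense-reversing local homeomorphism there. Near $z\in\mathcal S$, the projection of the field to the $\xi$-plane tends to a non-zero vector, so its index at $z$ is $1-m(z)$. Since $\overline\Sigma$ is a sphere, the Poincar\'e--Hopf theorem gives
\begin{equation}\label{index}
2+2d=\sum_{z\in\mathcal S}\big(1-m(z)\big).
\end{equation}

\emph{Step 4: conclusion.} By Theorem \ref{ThmJM}, $d=k-1$, and by the Riemann--Hurwitz formula, $\sum_z(j(z)-1)=2d-2$. If all the ends are horizontal, \eqref{orders} and \eqref{index} give $2+2d\leq4d-4$, that is, $k\geq4$. This proves (ii). If $k=2$, then $d=1$ and $j\equiv1$. At most one end is not horizontal, so \eqref{orders} and \eqref{index} give $4\leq3$. This contradiction proves (i).
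\end{proof}

\subsection{The classification}

\begin{theorem}\label{small}
A complete $f$-surface $\Sigma$ is a plane or a special catenoid in each of the following cases.
\begin{itemize}
\item[(i)] $f$ satisfies \eqref{D}, $\Sigma$ is embedded, and $\int_\Sigma|K|<8\pi$.
\item[(ii)] $f$ satisfies \eqref{strong}, $\Sigma$ is immersed with embedded ends, and $\int_\Sigma|K|<8\pi$.
\item[(iii)] $f$ satisfies \eqref{strong}, $\Sigma$ is embedded, and $\int_\Sigma|K|<12\pi$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose $\Sigma$ is not a plane. By Theorem \ref{ThmJM}, $\int_\Sigma|K|=4\pi d$ with $d=g+k-1$.

In (i) and (ii) we have $d=1$. By Proposition \ref{gauss}, $N:\overline\Sigma\to\Sp$ is then a homeomorphism, so $g=0$ and $k=2$. Theorem \ref{main} applies in case (i), and Theorem \ref{genus0}(i) in case (ii).

In (iii) we have $g+k\leq3$. Corollary \ref{oneend} excludes $k=1$. If $k=3$, then $g=0$, and the ends are parallel because $\Sigma$ is embedded; this contradicts Theorem \ref{genus0}(ii). Hence $k=2$, and Theorem \ref{main} applies.
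\end{proof}

\begin{remark}
The bounds in (ii) and (iii) cannot be increased, already for $f\equiv0$. The trinoid of \cite{JM} has embedded ends and total curvature $-8\pi$. Costa's surface has total curvature $-12\pi$ and is embedded \cite{HM}. We do not know whether (ii) and (iii) hold under \eqref{D} alone.
\end{remark}

\end{document}
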